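\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\qmin}{q_{\min}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tri}{\mathcal I}
\newcommand{\Pair}{\mathcal J}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\title{Computer-free bounds for the least signless Laplacian\\
eigenvalue of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cai, Chen and Zhang (2026) showed, by a large computer verification, that the
least signless Laplacian eigenvalue of a triangle-free graph $G$ of order $n$
satisfies $\qmin(G)\leq7n/50$. We give short proofs, checkable by hand, of two
weaker statements. First, $\qmin(G)<n/7=7n/49$ for every triangle-free graph.
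This proof uses one main test vector per vertex and two explicit squares.
Second, the sharp bound $7n/50$ holds for regular triangle-free graphs of degree
at most $0.22n$ or at least $0.27n$, a class that contains the extremal
examples. We do not obtain a simpler proof of the bound $7n/50$ in full
generality.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, $G$ is a finite simple graph with vertex set $V$ and order
$n\geq1$. Its signless Laplacian $Q_G=D_G+A_G$ is the sum of its degree and
adjacency matrices, and $\qmin(G)$ denotes the least eigenvalue of $Q_G$.
The identity
\[
u^{\mathsf T}Q_Gu=\sum_{\{x,y\}\in E(G)}(u_x+u_y)^2
\]
shows that $\qmin(G)\geq0$, with equality exactly when some component of $G$
is bipartite. Thus $\qmin(G)/n$ is a measure of how far $G$ is from being
bipartite.

For regular triangle-free graphs, Brandt~\cite{Brandt} obtained
$\qmin(G)\leq(3-2\sqrt2)n$ and conjectured the bound $4n/25$. Without
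regularity, de Lima, Nikiforov and Oliveira~\cite{LNO} obtained $2n/9$.
Balogh, Clemen, Lidick\'y, Norin and Volec~\cite{BCLNV} settled Brandt's
conjecture by a flag-algebra proof of the bound $15n/94$, reported that a
larger computation gives $0.15467n$, and suggested that the truth is $7n/50$.
Csikv\'ari~\cite{Csikvari} confirmed this value for strongly regular graphs.
Cai, Chen and Zhang~\cite{CCZ} then proved it for all triangle-free graphs,
and applied it to the adjacency spectrum in~\cite{CCZ2}. Their certificate
involves $67$ positive definite integer matrices, with $1650$ rows in total,
and is checked by computer on the $410$ triangle-free graphs of order eight.
We know of no other proof.

Our aim was to replace that computation by a short argument, and we achieve it
only in part. For arbitrary triangle-free graphs we lose a factor of $50/49$.

\begin{theorem}\label{thm:general}
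Every triangle-free graph $G$ of order $n\geq1$ satisfies $\qmin(G)<n/7$.
\end{theorem}

For regular graphs we reach the sharp constant outside one interval of degrees.

\begin{theorem}\label{thm:regular}
Let $G$ be a regular triangle-free graph of order $n\geq1$ whose degree is at
most $0.22n$ or at least $0.27n$. Then $\qmin(G)\leq7n/50$.
\end{theorem}

The Higman--Sims graph and its balanced blow-ups have degree $0.22n$ and
$\qmin=7n/50$~\cite{LNO}, so Theorem~\ref{thm:regular} is sharp. Both
statements follow from~\cite{CCZ}; the contribution here is their proofs, which
use no result of that paper. Theorem~\ref{thm:general} is stronger than the
bounds of~\cite{BCLNV}, and in particular proves Brandt's conjecture.

To prove Theorem~\ref{thm:general} we add three inequalities. The first is a
Rayleigh inequality for a vector built from the codegrees at one vertex. The
second is a square summed over independent triples, and the third is a square
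summed over triples spanning one edge. Only four subgraphs containing a cycle
occur in their expansions, and all four cancel in the sum. What remains is an
inequality about degrees. For Theorem~\ref{thm:regular} we also treat separately
the pairs of vertices with nearly equal neighborhoods.

Combining averaged Rayleigh inequalities with flag squares is the method
of~\cite{BCLNV,Zhou,CCZ}. Our main test vector is a one-vertex analogue of the
vector $(A_G/n-I/50)(A_{:x}-A_{:y})$ of~\cite{CCZ}, where corrections depending
on degrees are also used. The square over independent triples is a
combinatorial form of the Krein condition for triangle-free strongly regular
graphs; see Biggs~\cite{Biggs} for that condition. The idea of extending it to
other graphs by Cauchy--Schwarz on common neighborhoods appears in
Razborov~\cite{Razborov}.

Section~\ref{sec:preliminary} fixes the normalization and records the counting
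identities. Section~\ref{sec:proof} proves both theorems and ends with a comment
on the case we could not reach.

\section{Preliminary}\label{sec:preliminary}

\paragraph{Normalization.}
Let $G$ be triangle-free, and write $A_{xy}=(A_G)_{xy}$ and
$\bar A_{xy}=1-A_{xy}$. Fix positive numbers $N,q$; we shall use
$(N,q)=(70,10)$ and $(100,14)$. Give each vertex weight $N/n$, and put
\[
\int_x=\frac Nn\sum_{x\in V},\qquad \E_x=\frac1n\sum_{x\in V},\qquad
\langle f,g\rangle=\int_xf(x)g(x),\qquad (Af)(x)=\int_yA_{xy}f(y).
\]
Sums over tuples allow repeated vertices. Products of functions are pointwise,
and $\E$ averages the whole product that follows it. Define
\[
d=A\one,\qquad \rho=\E d,\qquad W=Ad,\qquad X=d^2-W,\qquad Mf=(d-q)f+Af.
\]
The operator $M$ equals $(N/n)Q_G-qI$. Hence it is positive semidefinite if
$\qmin(G)\geq qn/N$, and positive definite if $\qmin(G)>qn/N$.

Since $X_x=\int_yA_{xy}(d_x-d_y)$, we have $\E X=0$ and, for every function
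$\varphi$,
\begin{equation}\label{eq:X}
\E_x\int_yA_{xy}\varphi_x(d_x-d_y)
=-\E_x\int_yA_{xy}\varphi_y(d_x-d_y)=\E\varphi X.
\end{equation}

\paragraph{Common neighborhoods.}
Put
\[
C_{xy}=\int_uA_{xu}A_{yu},\qquad
T_{xyz}=\int_uA_{xu}A_{yu}A_{zu},\qquad
S_{xyz}=C_{xy}+C_{xz}+C_{yz},
\]
and let $A_x,C_x$ be the functions $y\mapsto A_{xy}$ and $y\mapsto C_{xy}$.
Because $G$ has no triangle, $C$ vanishes on edges and $T$ vanishes on triples
containing an edge. The quantity $(AC_x)(y)$ counts walks of length three, so it
is symmetric in $x,y$. We need four subgraph counts:
\[
\alpha=\E_x\int_yC_{xy}^2,\qquad
\beta=\E_x\int_yd_xC_{xy}^2,\qquad
\gamma=\E_x\int_yC_{xy}^3,\qquad
\pi=\E_x\langle C_x,AC_x\rangle.
\]
These are the normalized numbers of homomorphisms into $G$ from the $4$-cycle,
the $4$-cycle with a pendant edge, $K_{2,3}$ and the $5$-cycle. From the
definitions,
\begin{equation}\label{eq:CM}
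\E_x\langle C_x,MC_x\rangle=\pi+\beta-q\alpha,\qquad
\E_x\langle C_x,MA_x\rangle=\alpha.
\end{equation}
Since $\int_zA_{yz}\bar A_{xz}=d_y-C_{xy}$, we also have
\begin{equation}\label{eq:edge}
\E_x\int_{y,z}A_{yz}\bar A_{xy}\bar A_{xz}(C_{xy}-C_{xz})^2
=2(\beta-\gamma-\pi).
\end{equation}

\paragraph{Independent triples.}
For a function $F$ of three vertices, write
\[
\Tri(F)=\E_x\int_{y,z}\bar A_{xy}\bar A_{xz}\bar A_{yz}F_{xyz}.
\]

\begin{lemma}\label{lem:triples}
Let $g=\kappa d+c$ with $\kappa,c$ constant, and put $\bar g=\E g$ and
$\hat g=g_x+g_y+g_z$. Then
\begin{align*}
\Tri(T^2)&=\gamma,\qquad \Tri(TS)=3\beta,\qquad \Tri(T\hat g)=3\E d^2Ag,\\
\Tri(S^2)&=3(N\alpha-2\beta+\gamma)+6(\E W^2-\pi),\\
\Tri(S\hat g)&=9(\kappa\beta+c\alpha)
 +3\E\bigl[2(N-d)gW-4WAg+N\bar gd^2\bigr],\\
\Tri(\hat g^2)&=3\E g^2\bigl[(N-d)^2-N\rho+2W\bigr]
 +6\E\bigl[(N-2d)g(N\bar g-Ag)+(Ag)^2\bigr].
\end{align*}
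\end{lemma}

\begin{proof}
In the first line the factors $\bar A$ may be omitted, and the three formulas
follow by expanding $T$. For the others, use symmetry in $x,y,z$ together with
\begin{align*}
\int_z\bar A_{xz}\bar A_{yz}&=N-d_x-d_y+C_{xy},\\
\int_z\bar A_{xz}\bar A_{yz}g_z
 &=N\bar g-(Ag)_x-(Ag)_y+\int_zA_{xz}A_{yz}g_z.
\end{align*}
The first equation gives $\Tri(C_{xy}^2)=N\alpha-2\beta+\gamma$, while
$\int_yC_{xy}=W_x$ gives $\Tri(C_{xy}C_{xz})=\E W^2-\pi$. This evaluates
$\Tri(S^2)$. To obtain $\Tri(S\hat g)/3$, multiply the first equation by
$C_{xy}(g_x+g_y)$ and the second by $C_{xy}$, add, and apply $\E_x\int_y$. Each
of the three terms containing a $4$-cycle contributes $\kappa\beta+c\alpha$.
Finally, multiplying the first equation by $\bar A_{xy}(3g_x^2+6g_xg_y)$ and
applying $\E_x\int_y$ gives $\Tri(\hat g^2)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

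We begin with Theorem~\ref{thm:general}, and take $(N,q)=(70,10)$. For each
vertex $x$, define the test vector
\[
f_x(y)=\begin{cases}
17-4d_x,&A_{xy}=1,\\
9C_{xy}-2d_x-2d_y+35,&A_{xy}=0.
\end{cases}
\]
The three quantities to be added are
\begin{align*}
K&=\Tri\bigl((9T-3S+d_x+d_y+d_z-21)^2\bigr),\\
L&=\E_x\int_{y,z}A_{yz}\bar A_{xy}\bar A_{xz}\bigl(f_x(y)-f_x(z)\bigr)^2,\\
R&=\E_x\langle f_x,Mf_x\rangle.
\end{align*}
If $M$ is positive semidefinite, all three are nonnegative. We shall show that
the following constraints on the degrees then force $K+\frac23L+2R<0$.
Write $\delta=d-\rho$.

\begin{lemma}\label{lem:degrees}
If $M$ is positive semidefinite, then
\[
\rho\geq\frac{35}3,\qquad
\E\delta^2\leq\frac{(\rho-10)(3\rho-35)}4,\qquad
\E dX\leq\E(2d-10)\delta^2.
\]
\end{lemma}

\begin{proof}
The diagonal entries of $M$ give $d_x\geq10$. Since $M\one=2d-10$ and
neighborhoods are independent,
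\begin{align*}
0\leq\langle4A_x-\one,M(4A_x-\one)\rangle
&=16(W_x-10d_x)-8(2W_x-10d_x)+70(2\rho-10)\\
&=140(\rho-5)-80d_x.
\end{align*}
Thus $10\leq d\leq\frac74(\rho-5)$. Averaging the upper bound gives the first
assertion, and averaging $(d-10)\bigl(\frac74(\rho-5)-d\bigr)\geq0$ gives the
second. The third is $\langle\delta,M\delta\rangle\geq0$, because
$A\delta=d\delta-X$ and $\E X=0$.
\end{proof}

\paragraph{Step 1. Expanding $K$.}
With $g=d-7$ we have $Ag=W-7d$ and
\[
K=81\Tri(T^2)-54\Tri(TS)+9\Tri(S^2)+18\Tri(T\hat g)-6\Tri(S\hat g)+\Tri(\hat g^2).
\]
Lemma~\ref{lem:triples} therefore gives
\begin{align*}
K={}&2268\alpha-270\beta+108\gamma-54\pi
 +\E\bigl[132W^2+(108d^2-3948d+20874)W\bigr]\\
&+\E\bigl[3d^4-924d^3+(39249-2310\rho)d^2\bigr]
 +38220\rho^2-710010\rho+2160900.
\end{align*}

\paragraph{Step 2. Expanding $L$.}
In $L$ we have $f_x(y)-f_x(z)=9(C_{xy}-C_{xz})-2(d_y-d_z)$. For an edge
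$\{y,z\}$,
\[
\int_x\bar A_{xy}\bar A_{xz}=70-d_y-d_z,\qquad
\int_x\bar A_{xy}\bar A_{xz}(C_{xy}-C_{xz})=W_y-W_z,
\]
where the second equation uses $(AC_y)(z)=(AC_z)(y)$. By \eqref{eq:edge}, and by
\eqref{eq:X} with $\varphi=W$ and $\varphi=70d-d^2$,
\[
L=162(\beta-\gamma-\pi)-72\E WX+8\E(70d-d^2)X.
\]

\paragraph{Step 3. Expanding $R$.}
Write $f_x=F_x-P_x$, where
\[
F_x(y)=9C_{xy}-(18+2d_x-2d_y)A_{xy},\qquad P_x(y)=(2d_x-35)+2d_y.
\]
Using \eqref{eq:X}, \eqref{eq:CM}, $M\one=2d-10$ and $Md=d^2-10d+W$, we obtain
\begin{align*}
\E_x\langle F_x,MF_x\rangle
&=81(\pi+\beta-14\alpha)+\E\bigl[324d(d-10)+(4d^2-152d)X\bigr],\\
\E_x\langle F_x,MP_x\rangle
&=\E\bigl[(18W-351d+630)(2W-10d)-100dX\bigr]\\
&\quad+2\E(9W-18d+2X)(d^2-10d+W),\\
\E_x\langle P_x,MP_x\rangle
&=70\E\bigl[(2\rho-10)(2d-35)^2+4(2\rho-35)d(2d-10)\bigr]\\
&\quad+280\E d(d^2-10d+W).
\end{align*}
In the first formula, the cross term $(d_x-d_y)A_{xy}(AC_x)(y)$ sums to zero by
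antisymmetry, and the last expectation equals
$\E_x\int_yA_{xy}(d_y-10)(18+2d_x-2d_y)^2$. The two lines of the second formula
come from the two summands of $P_x$. The quantity $R$ is the first expression,
minus twice the second, plus the third.

\paragraph{Step 4. Adding the expansions.}
Substituting $W=d^2-X$ gives the following coefficients.
\[
\begin{array}{c|rrr|r}
 &K&L&R&K+\frac23L+2R\\[2pt]\hline
\alpha&2268&0&-1134&0\\
\beta&-270&162&81&0\\
\gamma&108&-162&0&0\\
\pi&-54&-162&81&0\\\hline
\E X^2&132&72&-100&-20\\
\E d^2X&-372&-80&240&164/3\\
\E dX&3948&560&-2348&-1124/3\\\hline
\E d^4&243&0&-144&-45\\
\E d^3&-4872&0&2828&784\\
\E d^2&60123&0&-35136&-10149\\
\rho\,\E d^2&-2310&0&1680&1050\\
\rho^2&38220&0&-25200&-12180\\
\rho&-710010&0&376860&43710\\
1&2160900&0&-857500&445900
\end{array}
\]
As a check, for $G=K_{2,5}$ both the table and the definitions give
$70K=323253000$, $L=0$ and $70R=-687825000$.

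\begin{lemma}\label{lem:negative}
If the three inequalities of Lemma~\ref{lem:degrees} hold, then
$K+\frac23L+2R<0$.
\end{lemma}

\begin{proof}
Put $\sigma=d+\rho$. The functions $d^2-15d$ and $(\sigma-15)\delta$ differ by a
constant, and $\E X=0$. Hence the three rows involving $X$ contribute
\[
\E\Bigl[-20X^2+\frac{164}3(\sigma-15)\delta X\Bigr]+\frac{1336}3\E dX
\leq\E\Bigl[\frac{1681}{45}(\sigma-15)^2+\frac{1336}3(2d-10)\Bigr]\delta^2,
\]
by completing the square in $X$ and using the bound on $\E dX$. In the remaining
rows, substitute
\[
\E d^2=\rho^2+\E\delta^2,\qquad
\E d^3=\rho^3+\E(\sigma+\rho)\delta^2,\qquad
\E d^4=\rho^4+\E(\sigma^2+2\rho^2)\delta^2.
\]
The result is $K+\frac23L+2R\leq p(\rho)+\E H\delta^2$, where
\begin{align*}
p(\rho)&=-45\rho^4+1834\rho^3-22329\rho^2+43710\rho+445900,\\
H&=-\frac{344}{45}\sigma^2+554\sigma-90\rho^2+\frac{2830}3\rho-\frac{18592}3.
\end{align*}
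We show that $\E H\delta^2<4600$ and $p(\rho)<-4700$.

Maximizing over $\sigma$ gives
\[
H\leq3840+\frac{2830}3\rho-90\rho^2\leq1120(14-\rho),
\]
where the second inequality holds because $90\rho^2-\frac{6190}3\rho+11840$ has
negative discriminant. If $\rho\geq14$, then $\E H\delta^2\leq0$. Otherwise
$\E\delta^2\leq3\rho-35$, and
\[
\E H\delta^2\leq1120(14-\rho)(3\rho-35)\leq3360\,(7/6)^2<4600.
\]

Next put $\eta=\rho-16\geq-13/3$, so that
\[
p(\rho)=-8020+414\eta-\eta^2(3417+1046\eta+45\eta^2).
\]
If $\eta\geq0$, then $p(\rho)\leq-8020+414\eta-3417\eta^2<-8000$. On
$[-13/3,0]$ the expression in parentheses is increasing and exceeds $-271$, so
$p(\rho)\leq-8020+414\eta+271\eta^2$. This convex function is less than $-4700$
at both endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\qmin(G)\geq n/7$, then $M$ is positive semidefinite and $K,L,R\geq0$. This
contradicts Lemmas~\ref{lem:degrees} and~\ref{lem:negative}.
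\end{proof}

\paragraph{Regular graphs.}
From now on $G$ is regular and $(N,q)=(100,14)$. Then $d$ is a constant,
$W=d^2$ and $\beta=d\alpha$. Put
\[
s=d-14,\qquad \tau=10000-300d+3d^2,\qquad
\Omega(r)=r^2sd-\frac{d^2(d+s)(d-r)^2}{100}.
\]
For real $k,b$, Lemma~\ref{lem:triples} with $g=b/3$ gives
\begin{align}
\Tri\bigl((kT-S+b)^2\bigr)
={}&(k^2+3)\gamma+\bigl(300-6(k+1)d-6b\bigr)\alpha-6\pi\notag\\
&+6d^4+bd^2\bigl((2k+12)d-600\bigr)+b^2\tau.\label{eq:regK}
\end{align}
If $M$ is positive semidefinite, then \eqref{eq:CM} and the test vectors
$C_x-rA_x-\frac{d(d-r)}{100}\one$ give, for every real $r$,
\begin{equation}\label{eq:regR}
\pi+(s-2r)\alpha+\Omega(r)\geq0.
\end{equation}

\begin{lemma}\label{lem:large}
If $d\geq27$, then $M$ is not positive semidefinite.
\end{lemma}

\begin{proof}
Suppose it is. Add \eqref{eq:regK} with $k=3$ and $b=d-10$, six times
\eqref{eq:edge}, and eighteen times \eqref{eq:regR} with $r=3$. The terms in
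$\alpha,\gamma,\pi$ cancel. Writing $d=27+t$, we obtain
\begin{align*}
0&\leq6d^4+(d-10)d^2(18d-600)+(d-10)^2\tau+18\Omega(3)\\
&=-9459.8-13792.64t-3632.96t^2-361.32t^3-16.92t^4-0.36t^5,
\end{align*}
which is false for $t\geq0$. The decimal coefficients here and below are exact.
\end{proof}

\begin{lemma}\label{lem:small}
If $d\leq22$, then $M$ is not positive definite.
\end{lemma}

\begin{proof}
Suppose it is. Then $s>0$, and the test vector $A_x-\frac d{100}\one$ gives
Brandt's inequality $100s\geq d(d+s)$. This says $d^2-57d+700\leq0$, so $d>17$.
Write $d=22-2t$ with $0\leq t\leq5/2$, and put
\[
a=6-t,\qquad b=10-t,\qquad \Delta_{xy}=C_{xy}-a,\qquad Y=4T-S+b.
\]
For a function $\varphi$ of two vertices, let
$\Pair(\varphi)=\E_x\int_y\bar A_{xy}\varphi_{xy}$. Thus $\Pair(1)=100-d$ and
$\Pair(C)=d^2$.

\smallskip\noindent\emph{An upper bound on $\Tri(Y^2)$.}
Add six times \eqref{eq:regR} with $r=2-t$ to \eqref{eq:regK} with $k=4$. The
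terms in $\alpha,\gamma,\pi$ reduce to $19\gamma-66a\alpha$. Since
\[
19C^3-66aC^2=\Delta^2(19\Delta-9a)-75a^2C+28a^3,
\]
we get
\begin{equation}\label{eq:upper}
\Tri(Y^2)\leq\Pair\bigl(\Delta^2(19\Delta-9a)\bigr)+\Theta,
\end{equation}
where
\begin{align*}
\Theta&=-75a^2d^2+28a^3(100-d)+6d^4+bd^2(20d-600)+b^2\tau+6\Omega(2-t)\\
&=-62976+38528t-10517.6t^2+1751.36t^3-130.72t^4+0.96t^5.
\end{align*}

\smallskip\noindent\emph{A lower bound on $\Tri(Y^2)$.}
Let $\psi_{xy}=\max\{3C_{xy}-50+9t/2,\,0\}$. If $\psi_{xy}$ and $\psi_{xz}$ are
both positive, then $C_{xy},C_{xz}>d/2$, and so
$T_{xyz}\geq C_{xy}+C_{xz}-d>0$. The triple is therefore independent, and
$C_{yz}\leq d$ gives
\[
Y_{xyz}\geq3C_{xy}+3C_{xz}-5d+b=\psi_{xy}+\psi_{xz}.
\]
Consequently
\begin{equation}\label{eq:lower}
\Tri(Y^2)\geq4\E_x\Bigl(\int_y\psi_{xy}\Bigr)^2\geq128\Pair(\psi)-1024.
\end{equation}

\smallskip\noindent\emph{A further test vector.}
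Set $h_{xy}=0$ on edges, and on all other pairs set
\[
h_{xy}=\begin{cases}
\Delta_{xy}/(s+d-C_{xy}),&\Delta_{xy}\leq10,\\
\Delta_{xy}/s,&\Delta_{xy}>10.
\end{cases}
\]
Fix $x$, write $h_x(y)=h_{xy}$, and let $y,z$ be adjacent nonneighbors of $x$.
They have no common neighbor, so $\Delta_{xy}+\Delta_{xz}\leq d-2a=10$. If one
of these two values exceeds $10$, the other is negative and $h_{xy}h_{xz}\leq0$.
Otherwise we use $2h_{xy}h_{xz}\leq h_{xy}^2+h_{xz}^2$. It follows that
\[
\langle h_x,Ah_x\rangle\leq\int_{y:\,\Delta_{xy}\leq10}(d-C_{xy})h_{xy}^2,
\qquad\text{and hence}\qquad
\langle h_x,Mh_x\rangle\leq\int_yh_{xy}\Delta_{xy}.
\]
The vector $u=h_x-A_x+\frac a{d+s}\one$ is nonzero on the neighbors of $x$, so
\[
0<\langle u,Mu\rangle
=\langle h_x,Mh_x\rangle-2\int_yh_{xy}\Delta_{xy}+sd-2ad+\frac{100a^2}{d+s}.
\]
Averaging over $x$ yields
\begin{equation}\label{eq:test}
\Pair(h\Delta)<sd-2ad+\frac{100a^2}{d+s}
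=32-16t+\frac{4t^2}{30-4t}\leq32-16t+\frac{t^2}5.
\end{equation}

\smallskip\noindent\emph{Comparing the estimates.}
We claim that, whenever $A_{xy}=0$,
\begin{equation}\label{eq:pointwise}
\Delta^2(19\Delta-9a)-128\psi\leq(1936-320t)\,h\Delta.
\end{equation}
If $\Delta=10-e$ with $e\geq0$, this follows from
\begin{align*}
(19\Delta-9a)(s+d-C)+320t
&=1904+(38t-27t^2)+\bigl((66t-130)e-19e^2\bigr)\\
&\leq1904+14+17<1936,
\end{align*}
where we used $66t-130\leq35$. If $\Delta>10$, put $e=d-C\geq0$. Then
$\Delta=16-t-e\leq16$ and $\psi=\max\{16-3t/2-3e,\,0\}$, so
\[
\Delta^2(19\Delta-9a-242)=\Delta^2(8-10t-19e)\leq128\psi.
\]
As $242s\leq1936-320t$, this proves \eqref{eq:pointwise} in the second case.

Combining \eqref{eq:upper}--\eqref{eq:pointwise}, we find
\begin{align*}
0&<(1936-320t)\Bigl(32-16t+\frac{t^2}5\Bigr)+\Theta+1024\\
&=-2688t-t^2(5010.4-1687.36t)-t^4(130.72-0.96t).
\end{align*}
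Each of the last three terms is nonpositive for $0\leq t\leq5/2$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
If $\qmin(G)>7n/50$, then $M$ is positive definite, and
Lemmas~\ref{lem:large} and~\ref{lem:small} give $22<d<27$. This contradicts the
hypothesis, since the degree of $G$ is $dn/100$.
\end{proof}

\paragraph{The remaining gap.}
For irregular graphs, and for regular graphs of degree strictly between $0.22n$
and $0.27n$, the improvement from $n/7$ to $7n/50$ still rests on~\cite{CCZ}.
We offer only a heuristic reason for the missing interval. The Krein condition
is tight for the strongly regular parameters
$\bigl(r^2(r+3)^2,\ r(r^2+3r+1),\ 0,\ r(r+1)\bigr)$; see~\cite{Biggs}. They give
\[
\frac{\qmin}n=\frac{r^2+2r-1}{r(r+3)^2}.
\]
The value $r=2$ corresponds to the Higman--Sims graph. The nonintegral value
$r=7/4$ gives $356/2527>7/50$, at degree about $0.236n$. A proof of the full
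bound therefore seems to need an inequality that detects the integrality of $r$,
and the ones used here do not.

\section*{Statement on AI use}
This paper, including its proofs, was produced by an AI system. No computer
algebra or numerical solver was used, and the text has not been independently
refereed.

\end{document}
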